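\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
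\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Branching Brownian motion with a preferred direction]{The extremes of branching Brownian motion with a preferred direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a branching Brownian motion in $\R^d$, $d\ge2$, whose branching rate depends on the direction of a particle and falls off like the power $\alpha$ of the angle to a single best direction. Berestycki, Geldbach and Pain proved that the centered maximal norm is tight when $d=2$ and $2/3<\alpha<2$. We find the centering for every $\alpha>0$ and every $d\ge 2$, and prove convergence in law to a randomly shifted Gumbel variable, together with convergence of the extremal process. There are five regimes. For a smooth rate with a nondegenerate maximum ($\alpha=2$), the coefficient of the logarithmic correction varies continuously with the Hessian. For $\alpha<2/3$, an additional polynomial delay appears, governed by the first zero of the Airy function.
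\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, put $n:=d-1$, and let $b:\S^n\to[0,1]$ be continuous. The branching Brownian motion (BBM) with rate $b$ starts from one particle at the origin of $\R^d$. Particles follow independent standard Brownian motions, and a particle at $x$ is replaced by two particles at rate $b(x/|x|)$. We write $\cN_t$ for the population at time $t$, $(B_u(v))_{u\le t}$ for the ancestral path of $v\in\cN_t$, and
\[
M_t:=\max_{v\in\cN_t}|B_t(v)|.
\]

How far does the process get when one direction is better than all others? If $b\equiv1$, then $M_t-\sqrt2t-\frac{d-4}{2\sqrt2}\log t$ converges in law \cite{Mallein,KLZ}. If $b$ equals $1$ in one direction only, a fast particle must also stay close to a ray, and this has a price. Berestycki, Geldbach and Pain \cite{BGP} introduced this model in the plane, with $b(\theta)=1-\beta|\theta|^\alpha+O(\theta^2)$. For $\alpha\in(2/3,2)$ they showed that the price is of order $t^{(2-\alpha)/(2+\alpha)}$, and that $M_t$ is tight around an explicit centering. Their theorem leaves open convergence in law, the range $\alpha\le2/3$, and the range $\alpha\ge2$, which contains the smooth rates. We settle these questions in all dimensions.

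\subsection{The maximal norm}
Put $V:=1-b$. We assume throughout that $V$ vanishes at exactly one point $\be\in\S^n$. Let $\eta(\theta)\in\R^n$ be geodesic normal coordinates at $\be$, so that $|\eta(\theta)|$ is the angle between $\theta$ and $\be$. We also assume that
\begin{equation}\label{eq:assumption}
V(\theta)=W(\eta(\theta))+O(|\eta(\theta)|^{\alpha'})\qquad\text{for some }\alpha'>\alpha>0,
\end{equation}
where $W:\R^n\to[0,\infty)$ is continuous, positive away from $0$, and homogeneous of degree $\alpha$. Set
\[
p:=\frac{2\alpha}{2+\alpha}.
\]
The centering involves the lowest eigenvalues of three operators:
\begin{align*}
E(r)&:=\inf\operatorname{spec}\big(-\tfrac1{2r^2}\Delta+V\big)&&\text{on }\S^n,\ r>0,\\
\mu&:=\inf\operatorname{spec}\big(-\tfrac14\Delta+W(\xi)+\tfrac14|\xi|^2\one_{\{\alpha=2\}}\big)&&\text{on }\R^n,\\
\Lambda(A)&:=\inf\operatorname{spec}\mathsf K_A,\quad \mathsf K_A:=-\tfrac12\partial_y^2+\tfrac18y^2+Ay&&\text{on }(0,\infty),\ A\ge0,
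\end{align*}
the last with a Dirichlet condition at $0$. Let $\Phi$ be the positive normalized eigenfunction for $\mu$, and let $-\mathfrak a=-2.338\ldots$ be the largest zero of the Airy function. For $\alpha<2$ one has $E(r)\sim\mu(r/\sqrt2)^{-p}$, see Lemma~\ref{lem:spectral}.

\begin{definition}[Centering]\label{def:m}
If $\alpha\ge2$, let $\gamma(t):=\sqrt2t$. If $\alpha<2$, let $\gamma$ be a solution, defined for large $t$ and tending to infinity, of
\begin{equation}\label{eq:gamma}
\tfrac12\gamma'(t)^2=1-E(\gamma(t))-\one_{\{\alpha<2/3\}}\,2^{1/3}\mathfrak a\,|E'(\gamma(t))|^{2/3}.
\end{equation}
Define
\[
m(t):=\gamma(t)-\frac{\sigma}{\sqrt2}\log t,\qquad
\sigma:=\begin{cases}
\frac32-\frac n2+\frac n\alpha,&\alpha>2,\\[2pt]
\frac32-\frac n4+\mu,&\alpha=2,\\[2pt]
\frac32-\frac{np}4,&\frac23<\alpha<2,\\[2pt]
\frac34+\Lambda(\mu/\sqrt2)-\frac n8,&\alpha=\frac23,\\[2pt]
\frac{1+p}2-\frac{np}4,&\alpha<\frac23.
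\end{cases}
\]
\end{definition}

Two solutions of \eqref{eq:gamma} differ by a time shift, hence by a constant plus $o(1)$. Our main result is the following.

\begin{maintheorem}\label{thm:max}
Let $d\ge2$ and $\alpha>0$, and assume \eqref{eq:assumption}. There is a random variable $D_\infty$, almost surely in $(0,\infty)$, such that
\[
\lim_{t\to\infty}\P\big(M_t\le m(t)+y\big)=\E\exp\big(-D_\infty e^{-\sqrt2y}\big)\qquad\text{for all }y\in\R.
\]
\end{maintheorem}

\begin{remark}[Smooth rates]
If $b$ is $C^3$ with a nondegenerate maximum, then $W(\xi)=\sum_i\beta_i\xi_i^2$ in a suitable basis, and
\[
m(t)=\sqrt2t-\frac1{\sqrt2}\Big(\frac32+\sum_{i=1}^{d-1}\frac{\sqrt{1+4\beta_i}-1}4\Big)\log t .
\]
As $\beta_i\to0$ the coefficient tends to Bramson's one-dimensional value. The isotropic value is recovered instead by letting $\alpha\to\infty$ in Definition~\ref{def:m}.
\end{remark}

\begin{remark}[Expansions]
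Suppose that $\alpha<2$ and $\alpha'>1+\alpha/2$. Then $E(r)-\mu(r/\sqrt2)^{-p}$ is integrable at infinity by Lemma~\ref{lem:spectral}. Up to a constant and $o(1)$,
\begin{align*}
m(t)&=\sqrt2t-\frac{\mu\,t^{1-p}}{\sqrt2(1-p)}-\frac1{\sqrt2}\Big(\frac32-\frac{np}4\Big)\log t&&\text{if }\tfrac23<\alpha<2,\\
m(t)&=\sqrt2t-\mu\sqrt{2t}-\frac1{\sqrt2}\Big(\frac{3(1+\mu^2)}4+\Lambda\Big(\frac\mu{\sqrt2}\Big)-\frac n8\Big)\log t&&\text{if }\alpha=\tfrac23.
\end{align*}
For $d=2$, the first line is the centering of \cite{BGP}. For $\alpha<2/3$, the Airy term in \eqref{eq:gamma} contributes a delay of order $t^{(1-2p)/3}$. The number of divergent terms in the expansion of $\gamma$ is unbounded as $\alpha\to0$, which is why we define $\gamma$ by an equation.
\end{remark}

\subsection{Earlier work on the extremes of BBM}
On the line, with constant rate, convergence of the maximum is due to Bramson \cite{Bramson}, and the description of the limit to Lalley and Sellke \cite{LS}. The extremal process converges to a Cox process in which each atom is decorated by an independent copy of a point process $\cD$ on $(-\infty,0]$ with an atom at $0$ \cite{ABBS,ABK}. For isotropic BBM in $\R^d$, tightness of the maximal norm was proved in \cite{Mallein}, its convergence in \cite{KLZ}, and convergence of the extremal process in \cite{BKLMZ}. Kim and Zeitouni \cite{KZ} then resolved the transversal structure around each extremal particle. Following them, we separate the radial and transversal motions.

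Polynomial delays were first found for BBM with a variance that decreases on the macroscopic time scale \cite{FZ}. The Airy constant was identified in \cite{MZ,NRR}, by following the principal eigenfunction of a slowly varying operator. An analysis of this kind is applied to the transversal coordinate in \cite{BGP}. We claim no priority for that technique, nor for heuristic predictions of the centering when $\alpha\ge2$. To our knowledge, however, the centering had been established only in the range of \cite{BGP}, and convergence in law for no value of $\alpha$.

\subsection{The extremal process}
We obtain Theorem~\ref{thm:max} from a result that also locates the extremal particles. Define an angular scale $\omega_t$ and a probability measure $\Pi$ on $\R^n$ by
\[
\omega_t:=\begin{cases}t^{-2/(2+\alpha)},&\alpha\le2,\\ t^{-1/\alpha},&\alpha>2,\end{cases}
\qquad
\Pi(\mathrm d\xi)\propto\begin{cases}\Phi(\xi)\dd\xi,&\alpha<2,\\ \Phi(\xi)e^{|\xi|^2/2}\dd\xi,&\alpha=2,\\ e^{-W(\xi)}\dd\xi,&\alpha>2.\end{cases}
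\]
Let $\hat\R^n$ be the one-point compactification of $\R^n$, and consider the point process on $\R\times\hat\R^n$
\[
\cE_t:=\sum_{v\in\cN_t}\delta\Big(|B_t(v)|-m(t),\ \omega_t^{-1}\eta\big(B_t(v)/|B_t(v)|\big)\Big).
\]

\begin{maintheorem}\label{thm:process}
Under the assumptions of Theorem~\ref{thm:max}, $\cE_t$ converges in law, for the vague topology, to
\[
\sum_i\sum_{r\in\cD^{(i)}}\delta_{(x_i+r,\,\xi_i)}.
\]
Here, given $D_\infty$, the $(x_i,\xi_i)$ form a Poisson process of intensity $D_\infty\sqrt2e^{-\sqrt2x}\dd x\otimes\Pi$, and the $\cD^{(i)}$ are independent copies of $\cD$.
\end{maintheorem}

\subsection{Outline of the proofs}
We use three ideas. The first is to separate the radial and transversal motions as in \cite{KZ}, to condition on the radial path of the ancestral line (the \emph{spine}) of an extremal particle, and to show that the transversal motion contributes an explicit functional of that path. The second, taken from \cite{KZ}, is that, by the Pythagorean theorem, the last stretch of the evolution is one-dimensional. The third is to obtain lower bounds from the F-KPP equation rather than from a second moment computation. For this we use Bramson's Feynman--Kac formula \cite{Bramson}, where \cite{KZ} uses G\"artner's theorem.

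In Section~\ref{sec:transversal} we compute the functional. Given a radial path $R$, the weight of the angular motion is asymptotic to a power of $t$, multiplied by $\exp(-\int E(R_u)\dd u)$ when $\alpha<2$. This holds path by path, with $E$ evaluated along the rough path $R$ itself.

In \cite{KZ}, the lag of the spine behind the front is close to a Bessel(3) process. Here the functional acts back on the lag, as a linear potential whose slope at time $u$ is of order $u^{-1-p}$. Since a Bessel process has size $\sqrt u$, this potential is negligible, critical or confining according as $p>1/2$, $p=1/2$ or $p<1/2$. This is the transition at $\alpha=2/3$. Section~\ref{sec:radial} treats the three cases together, in the self-similar variables of \cite{HNRR}. Sections~\ref{sec:transversal} and~\ref{sec:radial} both rest on one adiabatic lemma, proved in Section~\ref{sec:spectral}.

Section~\ref{sec:moments} combines these estimates into two propositions on first moments. Section~\ref{sec:main} states the propositions and deduces the theorems, by cutting off an initial and a final time interval as in \cite{BDZ,KLZ}.

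\subsection{Notation}
The letters $C,c$ denote positive constants that may change from line to line. They depend on $d$, $b$ and on parameters declared fixed. We set
\[
\delta:=\tfrac1{10}\min(p,\tfrac12),\qquad\ep:=\delta/100,\qquad\br u_t:=\min(u,t-u).
\]
The integer $s_0$ is a large constant. Under $\P_{s,x}$, the BBM starts from one particle at $x$ at time $s$, and $B$ is a Brownian motion with $B_s=x$. The filtration of the BBM is $(\cF_t)$. For any path $B$ we write
\[
R_u:=|B_u|,\qquad\Theta_u:=B_u/R_u,\qquad Z_u:=m(u)-R_u .
\]
A path is \emph{fast} on a time interval if $R_u>u/4$ there. It is \emph{$j$-admissible} on the interval if, in addition, $Z_u>-j$ there.

\section{Proof of Theorems \ref{thm:max} and \ref{thm:process}}\label{sec:main}

\subsection{Preliminaries and previous results}
The many-to-one lemma states that, for a path functional $F\ge0$,
\[
\E_{s,x}\sum_{v\in\cN_t}F(B(v))=\E_{s,x}\big[e^{\int_s^tb(\Theta_u)\dd u}F(B)\big].
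\]
We need one result on one-dimensional BBM with rate $1$, whose positions at time $\ell$ we denote by $x_\ell(v)$. For continuous, compactly supported $f:\R\to[0,\infty)$, put
\begin{align*}
w^f_\ell(z)&:=1-\E\exp\Big(-\sum_vf\big(x_\ell(v)-\sqrt2\ell-z\big)\Big),\\
\cC(f)&:=\int_\R\E\big[1-e^{-\sum_{r\in\cD}f(x+r)}\big]\sqrt2e^{-\sqrt2x}\dd x .
\end{align*}

\begin{theorem}[{\cite[Theorem 2.1 and Proposition 3.2]{ABK}}]\label{thm:ABK}
There is a constant $c_*>0$ such that, for all such $f$ and all $J\ge0$,
\[
\lim_{\ell\to\infty}\int_{-J}^\infty(z+J)e^{\sqrt2z}w^f_\ell(z)\dd z=c_*\,\cC(f).
\]
\end{theorem}

The reference treats $J=0$. The general case follows because $\cC(f(\cdot+J))=e^{\sqrt2J}\cC(f)$.

The next two propositions are proved in Section~\ref{sec:moments}. For fixed $y\ge0$, call $v\in\cN_t$ \emph{extremal} if $|B_t(v)|\ge m(t)-y$.

\begin{proposition}[A priori bounds]\label{prop:apriori}
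Fix $y\ge0$.
\begin{enumerate}
\item For $s_0\le s\le t$, $x\in\R^d$ and $z=m(s)-|x|$,
\[
\P_{s,x}(\text{some }v\in\cN_t\text{ is extremal})\le C(1+\br s_t)^Ce^{-z/2}.
\]
\item The probability that some extremal $v\in\cN_t$ is not $J$-admissible on $[s,t]$ tends to $0$ as $t\to\infty$, then $J\to\infty$, then $s\to\infty$.
\end{enumerate}
\end{proposition}

For $s_0\le s\le T$, write
\[
\mathsf M^{J,T}_{s,x}[F]:=\E_{s,x}\big[e^{\int_s^Tb(\Theta_u)\dd u}F\,;\ B\text{ is $J$-admissible on }[s,T]\big].
\]

\begin{proposition}[First moments]\label{prop:moments}
Fix $J\ge1$, $s\ge s_0$, and $x$ with $s/4<|x|<m(s)+J$. There is $H_J(s,x)\in(0,\infty)$ such that the following holds for any measurable $g_T:\R\times\S^n\to[0,1]$ with $\sup_{T,z,\theta}e^{3z}g_T(z,\theta)<\infty$.
\begin{enumerate}
\item If $g_T(z,\eta^{-1}(\omega_T\xi))\to g(z,\xi)$ pointwise as $T\to\infty$, then
\[
\mathsf M^{J,T}_{s,x}[g_T(Z_T,\Theta_T)]\to H_J(s,x)\int\!\!\int_{-J}^\infty(z+J)e^{\sqrt2z}g(z,\xi)\dd z\,\Pi(\mathrm d\xi).
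\]
\item For $N\ge s$, let $\cB$ be the event that $Z_u+J\le\br u_T^\delta$ for some $u\in[N,T-N]$, or $Z_u+J\le N/2$ for some $u\in[T-N,T]$. Let $g^*(z):=\limsup_T\sup_\theta g_T(z,\theta)$. Then, with $C$ independent of $N$ and $(g_T)$,
\[
\limsup_{T\to\infty}\mathsf M^{J,T}_{s,x}[g_T(Z_T,\Theta_T)\one_\cB]\le C\int_{-J}^\infty(z+J)e^{\sqrt2z}g^*(z)\big(N^{-\delta/2}+\one_{\{z+J<N\}}\big)\dd z .
\]
\end{enumerate}
\end{proposition}

\subsection{The random shift}
Set $H_J(s,x):=0$ for all other $x$. For integers $L\ge s\ge s_0$ and $J\ge1$, let $\cN_L^{s,J}$ be the set of particles of $\cN_L$ that are $J$-admissible on $[s,L]$, and put
\[
D_L^{s,J}:=c_*\sum_{v\in\cN_L^{s,J}}H_J(L,B_L(v)).
\]
By Proposition~\ref{prop:moments}(1), the Markov property and Fatou's lemma, $(D_L^{s,J})_{L\ge s}$ is a nonnegative supermartingale conditionally on $\cF_s$. Let $D^{s,J}$ be its almost sure limit. Taking $g_T=\one_{[z_0,z_0+1]}(z)$ and letting $z_0\to\infty$ shows that $H_J$ is nondecreasing in $J$. Hence $D^{s,J}$ is nondecreasing in both $s$ and $J$. We define
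\[
D_\infty:=\sup_{s,J}D^{s,J}\in[0,\infty].
\]

\subsection{Convergence of Laplace functionals}
Fix a continuous $f\ge0$ with compact support in $\R\times\hat\R^n$. Choose $y\ge0$ with $f=0$ on $(-\infty,-y]\times\hat\R^n$, and let $S_t:=\int f\dd\cE_t$. We claim that
\begin{equation}\label{eq:laplace}
\E e^{-S_t}\to\E e^{-D_\infty\bar\cC(f)},\qquad\text{where }\bar\cC(f):=\int\cC(f(\cdot,\xi))\,\Pi(\mathrm d\xi)
\end{equation}
and $\infty\cdot0:=0$. Fix $s$ and $J$. Let $L$ be a large integer, and put $\ell:=L^5$ and $T:=t-\ell$.

\smallskip
\emph{Step 1: the last $\ell$ units of time.} Let
\[
g_T(z,\theta):=1-\E_{T,(m(T)-z)\theta}\,e^{-S_t}\quad\text{for }z<m(T),
\]
and $g_T:=0$ otherwise. For fixed $\ell$, this has a Gaussian tail in $z$, uniformly in $T$ and $\theta$.

Our process is obtained from the BBM with rate $1$ by deleting the second child of a branching at $x$ with probability $V(x/|x|)$. Let $x=(m(T)-z)\theta$ with $z$ fixed, and let $x'$ be a bounded displacement. Then $|x+x'|=|x|+\theta\cdot x'+O(1/T)$, and the direction changes by $O(1/T)=o(\omega_T)$. Also $m(t)-m(T)\to\sqrt2\ell$. If $\theta\to\be$, the probability of a deletion during $[T,t]$ tends to $0$. Therefore
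\[
g_T(z,\eta^{-1}(\omega_T\xi))\to w_\ell^{f(\cdot,\xi)}(z),\qquad g^*(z)\le w_\ell^{f^*}(z),\qquad\text{where }f^*:=\sup_\xi f(\cdot,\xi).
\]
Define
\[
Y:=\sum_{v\in\cN_L^{s,J}}\mathsf M^{J,T}_{L,B_L(v)}[g_T(Z_T,\Theta_T)].
\]
Proposition~\ref{prop:moments}(1), Theorem~\ref{thm:ABK} and dominated convergence in $\xi$ give
\begin{equation}\label{eq:Y}
\lim_{L\to\infty}\lim_{t\to\infty}Y=D^{s,J}\bar\cC(f)\qquad\text{a.s.}
\end{equation}

\smallskip
\emph{Step 2: entropic repulsion.} Call a path \emph{good} if $Z_u+J>\br u_t^{\delta/6}$ for all $u\in[L,T]$. Define $Y^\good$ like $Y$, with the expectations restricted to good paths. Let $S_t^\adm$ be the part of $S_t$ coming from particles that are $J$-admissible on $[s,T]$, and $S_t^\good$ the part coming from those that are also good.

We have $\br u_t\le\br u_T^6$ on $[L,T-L]$, and $\br u_t^{\delta/6}\le L/2$ on $[T-L,T]$. So a path that is not good belongs to the event $\cB$ with $N=L$. A first moment bound gives $w_\ell^{f^*}(z)\le C\ell^{-1/2}e^{-\sqrt2z}$ for $z\ge-J$. We apply Proposition~\ref{prop:moments}(2) to each of the finitely many particles of $\cN_s$, and use Theorem~\ref{thm:ABK}. This gives
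\begin{equation}\label{eq:err}
\limsup_{t\to\infty}\E[Y-Y^\good\mid\cF_s]\le C_s\big(L^{-\delta/2}+L^2\ell^{-1/2}\big),
\end{equation}
where $C_s$ is finite, $\cF_s$-measurable and independent of $L$. The right side tends to $0$ as $L\to\infty$. Since $x\mapsto1-e^{-x}$ is subadditive, conditioning on $\cF_T$ also gives
\begin{equation}\label{eq:err2}
0\le\E\big[e^{-S_t^\good}-e^{-S_t^\adm}\bigm|\cF_s\big]\le\E[Y-Y^\good\mid\cF_s].
\end{equation}

\smallskip
\emph{Step 3: linearization.} For $u\in[L,T]$, let $w(u,x):=1-\E_{u,x}e^{-S_t^\good}$, where the constraints are imposed on $[u,T]$. Conditioning on the first branching shows that $w$ is a mild solution of the F-KPP equation
\[
\partial_uw+\tfrac12\Delta w+b\,w(1-w)=0
\]
in the region allowed by the constraints, with killing outside it. By the Feynman--Kac formula,
\[
w(L,x)=\mathsf M^{J,T}_{L,x}\Big[e^{-\int_L^Tb(\Theta_u)w(u,B_u)\dd u}\,g_T(Z_T,\Theta_T)\,\one_{\{B\text{ is good}\}}\Big].
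\]
Proposition~\ref{prop:apriori}(1) gives $\sup_xw(u,x)\le C\br u_t^C\exp(-\br u_t^{\delta/6}/2)$. Hence the integral in the exponent and $\sup_xw(L,x)$ both tend to $0$ as $L\to\infty$, uniformly in $t$. By the branching property,
\begin{equation}\label{eq:product}
\E\big[e^{-S_t^\good}\bigm|\cF_L\big]=\prod_{v\in\cN_L^{s,J}}\big(1-w(L,B_L(v))\big)=\exp\big(-(1+o_L(1))Y^\good\big).
\end{equation}

Together, \eqref{eq:Y}--\eqref{eq:product} show that $\E e^{-S_t^\adm}\to\E\exp(-D^{s,J}\bar\cC(f))$ as $t\to\infty$ and then $L\to\infty$. Proposition~\ref{prop:apriori}(2) bounds $\P(S_t^\adm\ne S_t)$ uniformly in $L$. Letting $J\to\infty$ and then $s\to\infty$ proves \eqref{eq:laplace}.

\subsection{Nondegeneracy of the limit}

\begin{lemma}\label{lem:tight}
The family $M_t-m(t)$ is tight as $t\to\infty$, and $0<D_\infty<\infty$ almost surely.
\end{lemma}

\begin{proof}
A particle with $Z_t\le-J$ is extremal and not $J$-admissible. So Proposition~\ref{prop:apriori}(2) gives tightness from above. Now apply \eqref{eq:laplace} to a nonzero function of the first coordinate supported in $[K,K+1]$. This gives $\P(D_\infty<\infty)\ge\liminf_t\P(M_t\le m(t)+K)$, which tends to $1$ as $K\to\infty$.

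Next take $f$ with $\bar\cC(f)>0$. As in \eqref{eq:Y}, $\E[Y\mid\cF_s]$ tends to $D_s^{s,J}\bar\cC(f)$, which is positive with positive probability. By \eqref{eq:err} and Fatou's lemma, $\liminf_t\E Y^\good>0$ for a large fixed $L$. By Step 3, $Y^\good\le2|\cN_L|$, which is square integrable. So \eqref{eq:product} gives $\liminf_t\P(M_t\ge m(t)-y)>0$.

Put $\phi_t(x):=\P_{1,x}(M_t\ge m(t)-y)$. By the many-to-one lemma, $\E\phi_t(B_1)\ge c$ for large $t$. Following one line of descent and using the Cauchy--Schwarz inequality, we get, for large $t$ and all $x$,
\begin{equation}\label{eq:seed}
\P_{0,x}(M_t\ge m(t)-y)\ge\E\phi_t(x+B_1)\ge e^{-|x|^2}\big(\E\phi_t(B_1)\big)^2\ge ce^{-|x|^2}.
\end{equation}

Let $G_\rho$ be the event that the number of particles in $\{|x|\le\rho\}$ is unbounded along integer times. A BBM with rate $1/2$, killed on leaving a ball of large radius $\rho_0$, grows without bound with positive probability. The set $\{x:b(x/|x|)\ge1/2\}$ contains an open cone. A fixed line of descent is a Brownian motion, so at arbitrarily large integer times it lies in this cone, at distance at least $\rho_0$ from the boundary. L\'evy's zero-one law then gives $\P(\bigcup_\rho G_\rho)=1$.

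Let $\tau$ be the first integer time with $N$ particles in $\{|x|\le\rho\}$. The model is homogeneous in time, and $m(t)-m(t-\tau)\to\sqrt2\tau$ on $\{\tau<\infty\}$. Hence \eqref{eq:seed} gives
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\P(M_t\le m(t)-K,\ G_\rho)\le(1-ce^{-\rho^2})^N .
\]
Letting $N\to\infty$ and then $\rho\to\infty$ gives tightness from below. Finally, if $f\ge K$ on $[-K,K]\times\hat\R^n$, then \eqref{eq:laplace} gives
\[
\P(D_\infty=0)\le e^{-K}+\limsup_t\P(|M_t-m(t)|>K),
\]
which tends to $0$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:max} and \ref{thm:process}]
The limit in \eqref{eq:laplace} is the Laplace functional of the process in Theorem~\ref{thm:process}, which proves that theorem. Vague convergence and the tightness in Lemma~\ref{lem:tight} imply that $M_t-m(t)$ converges in law to $\max_ix_i$. This is Theorem~\ref{thm:max}.
\end{proof}

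\section{Spectral estimates}\label{sec:spectral}

All norms and inner products without a subscript are those of $L^2$. We say that a family of positive operators has a \emph{uniform gap} if, for each of them, the lowest eigenvalue $\mathsf e$ is simple and the rest of the spectrum lies in $[(1+c)\mathsf e,\infty)$.

\subsection{The three operators}
Let $\chi(\theta):=1-\theta\cdot\be$. Let $\Phi_t$ be the function $\Phi(\eta(\theta)/\omega_t)$ on $\S^n$, multiplied by a fixed smooth cutoff around $\be$ and normalized in $L^2$.

\begin{lemma}\label{lem:spectral}
\leavevmode
\begin{enumerate}
\item Let $U:=V$ if $\alpha<2$, and $U:=V+\chi/2+\chi^2/4$ if $\alpha=2$. For large $t$, the operators $-\Delta/(4t^2)+U$ have a uniform gap. The lowest eigenvalue and the value of the quadratic form at $\Phi_t$ are both $\mu t^{-p}+O(\omega_t^{\alpha'}+t^{-2})$. The ground state is $\Phi_t+o(1)$ in $L^2$.
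\item Let $\alpha<2$. Then $E'''(r)=O(r^{-p-3})$, and
\[
E^{(i)}(r)=(1+O(r^{-c}))\,\partial_r^i\big[\mu(r/\sqrt2)^{-p}\big]\qquad\text{for }i=0,1,2 .
\]
The normalized ground state $\varphi_r$ for $E(r)$ satisfies $\|\partial_r\varphi_r\|\le C/r$.
\item The operators $\mathsf K_A$, $A\ge0$, have a uniform gap. Their normalized ground states $\psi_A$ satisfy $\|\partial_A\psi_A\|\le C/(1+A)$. The function $\Lambda$ is smooth and increasing, with $\Lambda(0)=3/4$. As $A\to\infty$,
\[
\Lambda(A)=2^{-1/3}\mathfrak aA^{2/3}+O(A^{-2/3}),
\]
and $A^{-1/6}\psi_A(A^{-1/3}\,\cdot)$ converges in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Substitute $\eta=\omega_t\xi$ and multiply by $t^p$. On $\{|\xi|\le2N\}$, the quadratic form becomes that of the operator defining $\mu$, up to a factor $1+o(1)$. On $\{|\xi|\ge N\}$, the potential is at least $cN^\alpha$. By the IMS localization formula \cite[Theorem 3.2]{CFKS} and the min-max principle, the first two rescaled eigenvalues converge to those of the limiting operator. This gives the gap.

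The function $\Phi$ and its first two derivatives are square integrable against any polynomial weight. The spherical and Euclidean Laplacians differ by $O(|\eta|^2)\nabla^2+O(|\eta|)\nabla$. Hence
\[
\big\|\big(-\Delta/(4t^2)+U-\mu t^{-p}\big)\Phi_t\big\|=O(\omega_t^{\alpha'}+t^{-2}).
\]
The remaining claims follow from the spectral theorem.

(2) Multiplying the coefficient $r^{-2}$ by a complex number $1+\zeta$ perturbs the quadratic form by a relative amount at most $|\zeta|$. By the uniform gap and analytic perturbation theory \cite[Chapter VII, \S4]{Kato}, the eigenvalue and its eigenprojection are analytic in a disc $|\zeta|<c$ independent of $r$. They are bounded there by $CE(r)$ and $C$ respectively. Cauchy's estimates give $|E^{(i)}(r)|\le C_ir^{-p-i}$ and the bound on $\partial_r\varphi_r$. Interpolation between these bounds and (1) gives the asymptotics of $E'$ and $E''$.

(3) The value $\Lambda(0)$ is the first odd level of the harmonic oscillator. With $y=(2A)^{-1/3}x$, the operator $\mathsf K_A$ becomes $2^{-1/3}A^{2/3}(-\partial_x^2+x+cA^{-4/3}x^2)$. The min-max principle gives the asymptotics and, with continuity in $A$, the uniform gap. Since $(1+A)y\le C\mathsf K_A$ as forms, the derivative bound follows as in (2).
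\end{proof}

\subsection{An adiabatic lemma}
The next lemma does not require $H_u$ to vary smoothly. It only needs a smooth family of approximate ground states, and the error of approximation enters quadratically. This will allow us to drive $H_u$ by a Brownian path. In our applications the $H_u$ are Schr\"odinger operators with a common form domain, and solutions are understood in the variational sense.

\begin{lemma}\label{lem:adiabatic}
Let $(H_u)_{u\ge u_0}$ be positive self-adjoint operators with a uniform gap and lowest eigenvalues $\mathsf e_u$, and let $S_u$ be skew-symmetric. Suppose that $\phi_u\ge0$ is a $C^1$ family of unit vectors with
\[
\langle\phi_u,(H_u-\mathsf e_u)\phi_u\rangle\le\zeta_u^2\mathsf e_u,\qquad\|\phi_u'-S_u\phi_u\|\le\zeta_u\mathsf e_u,
\]
where $\zeta_u\to0$, $\int^\infty\mathsf e_u\dd u=\infty$ and $\int^\infty\zeta_u^2\mathsf e_u\dd u<\infty$. If $g_u'=-(H_u-\mathsf e_u)g_u+S_ug_u$, then $\|g_u\|$ is nonincreasing, and
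\[
\|g_u-c_\infty\phi_u\|\to0\qquad\text{for some }c_\infty\in\R.
\]
The rate depends only on the gap and on bounds for $\|g_{u_0}\|$, $\mathsf e$ and $\zeta$. If the evolution preserves positivity and $g_u>0$ everywhere, then $c_\infty>0$.
\end{lemma}

\begin{proof}
Let $I:=\langle g,(H-\mathsf e)g\rangle\ge0$. Then $(\|g\|^2)'=-2I$, so we may assume $\|g\|\le1$. Put $c_u:=\langle g,\phi\rangle$ and $F:=\|g-c_u\phi\|^2=\|g\|^2-c_u^2$. By the gap, $g$ and $\phi$ lie within distances $C\sqrt{I/\mathsf e}$ and $C\zeta$ of the line spanned by the true ground state. Hence
\[
\mathsf eF\le C(I+\zeta^2\mathsf e).
\]
We have $c_u'=\langle g,\phi'-S\phi\rangle-\langle\phi,(H-\mathsf e)g\rangle$, and $\phi'-S\phi$ is orthogonal to $\phi$. The Cauchy--Schwarz inequality, applied also to the nonnegative form $H-\mathsf e$, gives
\[
|c_u'|\le\zeta\mathsf e\sqrt F+\zeta\sqrt{\mathsf eI}\le\tfrac12I+C\zeta^2\mathsf e .
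\]
Therefore
\[
F'=-2I-2c_uc_u'\le-I+C\zeta^2\mathsf e\le-c\,\mathsf eF+C\zeta^2\mathsf e .
\]
The last bound shows that $F\to0$. Integrating the middle one gives
\[
\int_N^\infty|c_u'|\dd u\le F(N)+C\int_N^\infty\zeta_u^2\mathsf e_u\dd u,
\]
so $c_u$ converges.

The same estimate shows that, for large $N$, the solution started from $\phi_N$ at time $N$ has $c_\infty\ge1/2$. Thus $g_N\mapsto c_\infty$ is a nonzero bounded linear functional. If the evolution preserves positivity, this functional is nonnegative on nonnegative functions, and hence positive on positive ones.
\end{proof}

\subsection{The choice of centering}
If $\alpha<2$, put $\bar E:=E$ and $a(u):=m''(u)-E'(m(u))$. If $\alpha\ge2$, put $\bar E:=0$ and $a:=0$. Define
\[
A(u):=u^{3/2}a(u),\qquad\lambda(u):=\frac{\Lambda(A(u))}u,\qquad
\nu:=\begin{cases}n/(2+\alpha),&\alpha<2,\\ n/4+\mu,&\alpha=2,\\ n/\alpha,&\alpha>2.\end{cases}
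\]

\begin{lemma}\label{lem:balance}
For large $u$, the function $a$ is nonnegative and integrable. If $\alpha\ge2/3$, then $A(u)=A_\infty+O(u^{-c})$, where $A_\infty:=\one_{\{\alpha=2/3\}}\mu/\sqrt2$. If $\alpha<2/3$, then $A(u)\sim cu^{1/2-p}$ and $|A'(u)|\le CA(u)/u$. In all cases
\[
\Gamma(t):=t^{n/2-\nu}\lambda(t)^{3/4}\exp\int_{s_0}^t\Big(1-\bar E(m)-\tfrac12(m')^2-\lambda\Big)\dd u
\]
converges to a limit in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\alpha<2$. Differentiating \eqref{eq:gamma} and using Lemma~\ref{lem:spectral}(2), we get
\begin{equation}\label{eq:a}
a(u)=2|E'(\gamma(u))|+O(u^{-2})+\one_{\{\alpha<2/3\}}O\big(u^{-1-2(1+p)/3}\big),\qquad a'(u)=O(u^{-2-p}).
\end{equation}
Moreover $2|E'(\gamma(u))|=\sqrt2p\mu\,u^{-1-p}(1+O(u^{-c}))$. This proves the claims on $a$ and $A$.

Now let $\alpha$ be arbitrary. Let $\lambda_0(u):=2^{1/3}\mathfrak a|E'(\gamma(u))|^{2/3}$ if $\alpha<2/3$, and $\lambda_0:=0$ otherwise. Up to integrable terms, $\frac12(m')^2=\frac12(\gamma')^2-\sigma/u$ and $\bar E(m)=\bar E(\gamma)$. So, with $\sigma_0:=\sigma+n/2-\nu$,
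\[
\Gamma(t)\sim c\,t^{\sigma_0}\lambda(t)^{3/4}\exp\int_{s_0}^t(\lambda_0-\lambda)\dd u .
\]
If $\alpha\ge2/3$, then $\sigma_0=\frac34+\Lambda(A_\infty)$ and $\lambda(u)=\Lambda(A_\infty)/u+O(u^{-1-c})$, so the powers of $t$ cancel. If $\alpha<2/3$, then $\sigma_0=(1+p)/2$ and $\lambda(t)^{3/4}\sim ct^{-(1+p)/2}$. In this case \eqref{eq:a} and Lemma~\ref{lem:spectral}(3) give
\[
\lambda(u)-\lambda_0(u)=O\big(u^{-(4+p)/3}+u^{-1}A(u)^{-2/3}\big),
\]
which is integrable.
\end{proof}

In particular, $u\lambda(u)$ is asymptotic to a constant times a nonnegative power of $u$, and
\begin{equation}\label{eq:lambda}
\frac3{4u}\le\lambda(u),\qquad\lambda(u)^{3/2}\le Cu^{-1-10\delta}.
\end{equation}
We take $s_0$ so large that $\bar E$ is convex on $[s_0/4,\infty)$, that $\int_{s_0}^\infty(a+|m''|)\dd u\le\ep$, and that for $u\ge s_0$
\[
a(u)\ge0,\qquad\lambda(u)\le\tfrac1{16},\qquad|m'(u)-\sqrt2|\le\ep,\qquad1.35\,u\le m(u)\le2u .
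\]

\section{The transversal motion of the spine}\label{sec:transversal}

Let $s\ge s_0$ and $j\ge0$. Let $R$ be a continuous function on an interval starting at $s$, with $u/4<R_u<m(u)+j$. We call $R$ \emph{$k$-regular} if $|m(u)-R_u|\le u^{1/2+\delta}$ for all $u>k$ in that interval.

Consider the diffusion on $\S^n$ with generator $\Delta/(2R_u^2)$, started from a given point at time $s$ and killed at rate $V$. Its density $q_u$ solves
\[
\partial_uq=\frac1{2R_u^2}\Delta q-Vq .
\]
Put $\hat q_u:=\exp(\int_s^u\bar E(R_r)\dd r)\,q_u$. Let $\fm_t$ be the image of the measure $t^\nu\hat q_t(\theta)\dd\theta$ under $\theta\mapsto\eta(\theta)/\omega_t$.

\begin{proposition}\label{prop:transversal}
Let $k\ge s+j+1$.
\begin{enumerate}
\item If $t\ge s+1$ and $R$ is $k$-regular on $[s,t]$, then $\fm_t(\R^n)\le Ck^C$.
\item If $R$ is $k$-regular on $[s,\infty)$, then $\fm_t\to c(R)\Pi$ in total variation, for some $c(R)>0$. For fixed $s,j,k$, the convergence is uniform in $R$.
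\end{enumerate}
\end{proposition}

\begin{proof}
We start with two general bounds. Since $\int_s^{s+1}R_u^{-2}\dd u\ge ck^{-2}$, we have $\|q_u\|_\infty\le Ck^n$ for $u\ge s+1$. Also $\|\hat q_u\|$ is nonincreasing, by the definition of $\bar E$. So
\begin{equation}\label{eq:L2}
\|q_u\|_\infty+\|\hat q_u\|\le Ck^n\qquad\text{for }u\ge s+1 .
\end{equation}
This proves (1) for $t\le Ck$. We may therefore assume that $k$ and $t/k$ are large.

Next, let $k\le u<t$ and $\mathfrak c:=\int_u^tR_r^{-2}\dd r$. The probability of surviving from $(u,\theta)$ until time $t$ is at most
\begin{equation}\label{eq:survival}
\exp\big(-c(t-u)|\eta(\theta)|^\alpha\big)+C\exp\big(-|\eta(\theta)|^2/(3\mathfrak c)\big).
\end{equation}
Indeed, the path either stays at distance at least $|\eta(\theta)|/10$ from $\be$, or moves by $0.9|\eta(\theta)|$. The displacement of spherical Brownian motion is dominated by that of Brownian motion in $\R^n$. The same bound holds for the diffusion run backwards from time $t$ to time $u$.

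\smallskip
\emph{The case $\alpha<2$: convergence in $L^2$.} We apply Lemma~\ref{lem:adiabatic} for $u\ge k$, with
\[
g_u=\hat q_u,\qquad H_u=-\Delta/(2R_u^2)+V,\qquad S_u=0,\qquad\phi_u=\varphi_{m(u)} .
\]
Here $\mathsf e_u=E(R_u)\asymp u^{-p}$. Viewed as a function of $R_u^{-2}$, the quantity $\langle\phi_u,H_u\phi_u\rangle$ is the tangent line to the lowest eigenvalue at $m(u)^{-2}$. By Lemma~\ref{lem:spectral}(2), it exceeds $\mathsf e_u$ by at most $Cu^{-1+2\delta}\mathsf e_u$. Also $\|\phi_u'\|\le C/u$. So we can take $\zeta_u=C(u^{-1/2+\delta}+u^{p-1})$. The function $\zeta^2\mathsf e$ is integrable because $2\delta<p<1$. With Lemma~\ref{lem:spectral}(1), we obtain
\begin{equation}\label{eq:g}
\|g_u\|\le Ck^C,\qquad\|g_u-c_\infty\Phi_u\|\to0\ \text{ uniformly in }R,\qquad c_\infty>0 .
\end{equation}

\smallskip
\emph{The case $\alpha=2$: convergence in $L^2$.} Now the ground state moves as fast as the system relaxes, so we conjugate first. The function $e^{-u\chi}q_u$ solves $g'=-H_ug+S_ug$, where
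\[
H_u=-\frac{\Delta}{2R_u^2}+V+\chi-\frac{u^2|\nabla\chi|^2}{2R_u^2},\qquad S_u=\frac u{R_u^2}\Big(\nabla\chi\cdot\nabla+\frac12\Delta\chi\Big).
\]
The operator $S_u$ is skew-symmetric. We have $|\nabla\chi|^2=\chi(2-\chi)$ and $R_u^2=2u^2(1+O(u^{-1/3}))$. So the form of $H_u$ equals that in Lemma~\ref{lem:spectral}(1) up to a factor $1+O(u^{-1/3})$. Thus the $H_u$ have a uniform gap, and both $\mathsf e_u$ and $\langle\Phi_u,H_u\Phi_u\rangle$ equal $\mu/u+O(u^{-1-c})$.

Moreover, $\nabla\chi\cdot\nabla=(1+O(|\eta|^2))\,\eta\cdot\nabla$ and $\Delta\chi=n+O(|\eta|^2)$. Hence both $\Phi_u'$ and $S_u\Phi_u$ equal
\[
\frac1{2u}\Big(\eta\cdot\nabla+\frac n2\Big)\Phi_u+O(u^{-4/3})\qquad\text{in }L^2 .
\]
Lemma~\ref{lem:adiabatic} applies with $\phi_u=\Phi_u$ and $\zeta_u=Cu^{-c}$. It gives \eqref{eq:g} for $g_u:=u^\mu e^{-u\chi}q_u$.

\smallskip
\emph{The case $\alpha\le2$: from $L^2$ to total variation.} On each bounded set, \eqref{eq:g} shows that $\fm_t$ converges in total variation to $c_\infty\Phi(\xi)\dd\xi$ if $\alpha<2$, and to $c_\infty\Phi(\xi)e^{|\xi|^2/2}\dd\xi$ if $\alpha=2$. It remains to bound the mass and the tails of $\fm_t$.

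If $\alpha<2$, take $u:=t-t^p$ and $\rho:=1$. If $\alpha=2$, take $u:=t/N_0$, with $N_0$ a large constant, and $\rho:=e^{u\chi}\le e^{u|\eta|^2/2}$. In both cases $\mathfrak c\asymp\omega_t^2$, and in the second $\mathfrak c\le0.51/u$. Let $G_N(\theta)$ be the probability of surviving from $(u,\theta)$ and ending in $\{|\eta|\ge N\omega_t\}$ at time $t$. By the Markov property,
\[
\fm_t(|\xi|\ge N)\le C\omega_t^{-n/2}\|g_u\|\,\|\rho G_N\| .
\]
By \eqref{eq:survival}, $\rho G_N\le C\exp(-c|\eta/\omega_t|^\alpha)$. Taking $N=0$ proves (1). By Fatou's lemma, it also shows that $\Pi$ is well defined. For bounded $\eta/\omega_t$, we have $G_N\to0$ as $N\to\infty$, uniformly in $t$ and $R$. So $\omega_t^{-n/2}\|\rho G_N\|\to0$ uniformly, which proves (2).

\smallskip
\emph{The case $\alpha>2$.} Let $\tilde\Theta$ be the diffusion without killing, run backwards in time from $\tilde\Theta_t=\theta$. By reversibility, for $k\le N<t$,
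\begin{equation}\label{eq:reverse}
q_t(\theta)=\E\big[q_N(\tilde\Theta_N)\,e^{-\int_N^tV(\tilde\Theta_u)\dd u}\big].
\end{equation}
With $N=t/2$, \eqref{eq:L2} and \eqref{eq:survival} give $q_t(\theta)\le Ck^n\exp(-ct|\eta(\theta)|^\alpha)$. This proves (1) and controls the tails of $\fm_t$.

Now let $\eta(\theta)=\omega_t\xi$ with $\xi$ fixed. By \eqref{eq:assumption} and homogeneity, for every $\ep'>0$, all large $t$ and all $\theta'$,
\[
|V(\theta')-V(\theta)|\le\ep'|\eta(\theta)|^\alpha+C_{\ep'}\operatorname{dist}(\theta,\theta')^\alpha .
\]
Also $\E\operatorname{dist}(\theta,\tilde\Theta_u)^\alpha\le Cu^{-\alpha/2}$, which is integrable. Hence $\int_N^tV(\tilde\Theta_u)\dd u\to W(\xi)$ in $L^1$, as $t\to\infty$ and then $N\to\infty$. For fixed $N$, smoothness of the heat kernel shows that $\E q_N(\tilde\Theta_N)$ converges as $t\to\infty$, to a limit independent of $\xi$. All of this is uniform in $R$, and $q_N\le Ck^n$. So \eqref{eq:reverse} gives $q_t(\theta)\to c_\infty e^{-W(\xi)}$ uniformly in $R$, where $c_\infty\ge\frac12\min q_N>0$ for large $N$. Dominated convergence proves (2).
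\end{proof}

\section{Estimates on the radial trajectory of the spine}\label{sec:radial}

Let $X$ be a standard Brownian motion on $\R$. For $s_0\le s<t$ and $z,z'>0$, define a finite measure $\Q=\Q_{s,z}^{t,z'}$ on paths from $z$ to $z'$ by
\[
\Q[F]\dd z':=\lambda(t)^{-3/4}\,\E_{s,z}\Big[F(X)\,e^{\int_s^t(\lambda(u)-a(u)X_u)\dd u};\ X>0\text{ on }[s,t],\ X_t\in\mathrm dz'\Big].
\]
For any path $X$ on $[s,t]$, let $\kappa(X)$ be the supremum of $s$ and of the times $u$ with $|X_u|>u^{1/2+\delta}$. Let $\cB_N$ be the event that $X_u\le\br u_t^\delta$ for some $u\in[s,t]$ with $\br u_t\ge N$.

\begin{proposition}\label{prop:radial}
Let $t\ge s+1$ and $N\ge1$.
\begin{enumerate}
\item $\Q[1]\le Cs^Ce^{\ep z}z'$.
\item For each fixed $r\ge1$, $\Q[\kappa^r]\le C(s+z+z'/\sqrt t)^C\,\Q[1]$.
\item $\Q(\cB_N)\le Cs^Ce^{\ep z}z'N^{-\delta}$. If $z'\ge N$ and $t\ge s+N+1$, the same bound holds for the event $\{\min_{[t-N,t]}X\le N/2\}$.
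\item For fixed $s,z,z'$, we have $\Q[1]\to h(s,z)\,z'$ as $t\to\infty$, where $h(s,z)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $P(s,z;t,z'):=\lambda(t)^{3/4}\Q[1]$. These kernels satisfy the Chapman--Kolmogorov equation. The process $e^{-\tau/2}X_{e^\tau}$ is an Ornstein--Uhlenbeck process. Girsanov's theorem therefore gives, with $y=z/\sqrt s$ and $y'=z'/\sqrt t$,
\begin{equation}\label{eq:selfsimilar}
P(s,z;t,z')=(st)^{-1/4}e^{(y^2-y'^2)/4}\,\mathsf U(\log s,y;\log t,y'),
\end{equation}
where $\mathsf U$ is the kernel of the evolution
\[
\partial_\tau g=-\big(\mathsf K_{A(e^\tau)}-\Lambda(A(e^\tau))\big)g .
\]
This evolution is a contraction of $L^2(0,\infty)$. Let $p^+_r$ be the heat kernel killed at $0$. Then $p_r^+(y,y')\le Cyy'r^{-3/2}$, and so $\|p_r^+(y,\cdot)\|\le Cyr^{-3/4}$.

Put $r_u:=1/\Lambda(A(u))\le4/3$. If $\log(t/s)\le r_s+r_t$, then $\int_s^t\lambda\le C$, and so $P\le Cp^+_{t-s}$. Otherwise, we bound $\mathsf U$ by $Cp^+$ during the first $r_s$ and the last $r_t$ units of logarithmic time, and use the contraction in between. This gives $\mathsf U\le Cyy'(r_sr_t)^{-3/4}$. In both cases,
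\begin{equation}\label{eq:kernel}
P(s,z;t,z')\le Ce^{z^2/(4s)}zz'\Big[\big(\lambda(s)\lambda(t)\big)^{3/4}+(t-s)^{-3/2}\Big].
\end{equation}

(1) If $z\le\ep s$, the claim follows from \eqref{eq:kernel} and \eqref{eq:lambda}. Otherwise put $s':=z/\ep$, and note that $\int_s^{2s'}\lambda\le Cz^{1/3}$. If $t\le2s'$, use $P\le\exp(Cz^{1/3})\,p^+_{t-s}$. If $t>2s'$, drop the potential and the killing on $[s,s']$, and apply \eqref{eq:kernel} from time $s'$. The claim then follows from the Gaussian estimate
\[
\E_{s,z}\big[|X_{s'}|e^{X_{s'}^2/(4s')}\big]\le Cs'e^{z^2/(2s')}=Cs'e^{\ep z/2}.
\]

(2) Up to a constant, $\Q$ is the law of a Bessel(3) bridge weighted by the decreasing functional $\exp(-\int aX)$. The kernel $p^+$ is totally positive of order two, so the bridge satisfies the FKG inequality: increasing functionals of it are positively correlated \cite{KR}. Since $\kappa$ is increasing on positive paths, it suffices to bound its moments under the unweighted bridge. That bridge is dominated by $z+z'u/t+|\beta_u|$, where $\beta$ is a three-dimensional Brownian bridge from $0$ to $0$ on $[s,t]$. The first two terms are at most $u^{1/2+\delta}/3$ each, once $u\ge C(1+z+z'/\sqrt t)^C$. The third exceeds $u^{1/2+\delta}/3$ at some time $u\ge k$ with probability at most $Ce^{-k^\delta}$.

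(3) By (1), we may assume $N\ge2s$. For an integer $i\in[N-1,t-N]$, put $x_i:=(2\br i_t)^\delta$. By the reflection principle, the density of passing from $w$ to $w'$ in unit time while visiting $(0,x_i]$ is at most
\[
C\exp\big(-\tfrac12(w-x_i)_+^2-\tfrac12(w'-x_i)_+^2\big).
\]
We use (1) on $[s,i]$ and \eqref{eq:kernel} on $[i+1,t]$, and integrate over $w$ and $w'$. The $\Q$-measure of the paths that visit $(0,x_i]$ during $[i,i+1]$ is then at most
\[
Cs^Ce^{\ep z}z'\,x_i^4\Big[\lambda(i)^{3/2}+\Big(\frac{\lambda(i)}{\lambda(t)}\Big)^{3/4}(t-i)^{-3/2}\Big]\le Cs^Ce^{\ep z}z'\,\br i_t^{\,4\delta-1-10\delta}.
\]
Here we used \eqref{eq:lambda} and $\lambda(i)/\lambda(t)\le Ct/i$. Summing over $i$ proves the first claim.

For the second claim, use (1) on $[s,t-N]$, and drop the potential on $[t-N,t]$. By time reversal, it remains to bound
\[
e^{N/16}\,\E_{0,z'}\big[X_N;\ 0<\min\nolimits_{[0,N]}X\le z'/2\big].
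\]
By optional stopping at $z'/2$, this is at most $z'e^{N/16-z'^2/(8N)}\le z'e^{-N/16}$.

(4) We apply Lemma~\ref{lem:adiabatic}, in the time variable $\tau$, to $g_\tau:=\mathsf U(\log s,y;\tau,\cdot)$. If $\alpha\ge2/3$, take $\phi_\tau=\psi_{A_\infty}$ and $\zeta_\tau=Ce^{-c\tau}$. If $\alpha<2/3$, take $\phi_\tau=\psi_{A(e^\tau)}$. Then $\|\phi_\tau'\|\le C$, so we can take $\zeta_\tau=C/\Lambda(A(e^\tau))$, and $\zeta^2\mathsf e$ decays exponentially. In both cases, $\|g_\tau-c_\infty\phi_\tau\|\to0$ with $c_\infty>0$.

To evaluate $g_{\log t}$ at the point $y'$, let $r:=r_t$ and substitute $y=\sqrt r\,x$. By Lemma~\ref{lem:spectral}(3), the functions $r^{1/4}g_{\log t-r}(\sqrt r\,\cdot)$ converge in $L^2$ to a positive function. On the time interval $[\log t-r,\log t]$,
\[
r\,\mathsf K_{A(e^\tau)}=-\tfrac12\partial_x^2+\tfrac18r^2x^2+r^{3/2}A(e^\tau)\,x .
\]
By Lemma~\ref{lem:balance}, these coefficients converge to constants as $t\to\infty$, uniformly on the interval, and $r\Lambda(A(e^\tau))\to1$.

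The rescaled kernel over this interval is $p_1^+(x,x')$ times the expectation of a bounded Feynman--Kac weight under a Bessel(3) bridge from $x$ to $x'$. Here $x':=y'/\sqrt r=z'\sqrt{\lambda(t)}\to0$. By dominated convergence, the kernel divided by $x'$ converges in $L^2(\mathrm dx)$ to a positive function. Hence $g_{\log t}(y')\sim c'r^{-1/4}x'$, with $c'>0$ independent of $z'$. Substituting into \eqref{eq:selfsimilar} gives $P(s,z;t,z')\sim h(s,z)\,z'\lambda(t)^{3/4}$.
\end{proof}

\section{Proof of Propositions \ref{prop:apriori} and \ref{prop:moments}}\label{sec:moments}

\subsection{A first moment formula}
Throughout this section, $s\ge s_0$ and $z:=m(s)-|x|$. Under $\P_{s,x}$, the norm $R$ is a Bessel process of dimension $d$. Given $R$, the direction $\Theta$ is the diffusion of Section~\ref{sec:transversal} without killing. On paths that avoid $0$, the law of $R$ has density
\[
(R_t/R_s)^{n/2}\exp\Big(-\int_s^t\frac{n(n-2)}{8R_u^2}\dd u\Big)
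\]
with respect to Wiener measure \cite[Chapter XI]{RY}. Under the latter, $Z=m-R$ is a Brownian motion with drift $m'$. Removing the drift produces the factor
\[
\exp\Big(m'(t)Z_t-m'(s)z-\int_s^tm''Z\dd u-\frac12\int_s^t(m')^2\dd u\Big).
\]
Let $t\ge s+1$. Let $F\ge0$ be a functional of $Z$ supported on $j$-admissible paths, and let $g:\S^n\to[0,1]$. Collecting these factors, we obtain
\begin{equation}\label{eq:formula}
\E_{s,x}\big[e^{\int_s^tb(\Theta_u)\dd u}F\,g(\Theta_t);\ Z_t\in\mathrm dz'\big]
=e^{m'(t)z'-m'(s)z+j\int_s^ta}\;\Q_{s,z+j}^{t,z'+j}\big[F\,\Xi_t(g)\big]\dd z'.
\end{equation}
On the right side, $Z=X-j$ and $R=m-Z$, and
\begin{align*}
\Xi_t(g)&:=\frac{\Gamma(t)}{\Gamma(s)}\,s^{n/2-\nu}\lambda(s)^{3/4}\Big(\frac{R_t}{tR_s}\Big)^{n/2}e^{-\int_s^t\varrho_u\dd u}\;t^\nu\!\int_{\S^n}g\,\hat q_t\dd\theta,\\
\varrho_u&:=\bar E(R_u)-\bar E(m(u))+\big(m''(u)-a(u)\big)Z_u+\frac{n(n-2)}{8R_u^2}.
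\end{align*}

If $\alpha<2$, the first three terms of $\varrho_u$ form the Taylor remainder of the convex function $E$. So $\varrho_u\ge-Cu^{-2}$ on fast paths. If $\alpha\ge2$, then $|\varrho_u|\le|m''(u)|\,j+C/u$ on $j$-admissible paths. In both cases, Lemma~\ref{lem:spectral}(2) and the choice of $\delta$ give
\begin{equation}\label{eq:rho}
|\varrho_u|\le Cu^{-1-\delta}\qquad\text{for }u>\kappa(Z).
\end{equation}
Also $\kappa(Z)\le\max(\kappa(X),j^2)$. With Lemma~\ref{lem:balance} and Proposition~\ref{prop:transversal}(1), we conclude that on $j$-admissible paths
\begin{equation}\label{eq:Xi}
\Xi_t(g)\le C(\kappa(X)+j)^Ce^{\ep j}.
\end{equation}

\begin{lemma}\label{lem:density}
Let $t\ge s+1$ and $j,N\ge1$. Under $\P_{s,x}$, the expected number of particles of $\cN_t$ that are $j$-admissible on $[s,t]$ and have $Z_t\in\mathrm dz'$ is at most
\[
Cs^Ce^{m'(t)z'-\sqrt2z+4\ep(j+|z|)}(z'+j)\big(1+|z'|/\sqrt t\big)^C\dd z'.
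\]
If we also require $X=Z+j$ to lie in one of the two events of Proposition~\ref{prop:radial}(3), under the conditions stated there, the bound improves by a factor $N^{-\delta/2}$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:Xi} into \eqref{eq:formula}, and use Proposition~\ref{prop:radial}(1) and (2). For the second claim, apply the Cauchy--Schwarz inequality under $\Q$, and use Proposition~\ref{prop:radial}(3) as well.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
For $K\ge0$, the \emph{$(K,t)$-barrier} is the curve $u\mapsto-K-\mathfrak b_t(u)$, where $\mathfrak b_t(u):=2\log(1+\br u_t)$. In Steps 1 and 2 we assume $t\ge s+1$.

\smallskip
\emph{Step 1: paths above the barrier.} Consider fast paths for which $Z$ stays above the barrier on $[s,t]$. Let $j$ be the least positive integer with $Z>-j$ on $[s,t]$. If $j\ge K+3$, then $Z_u+j\le1$ at some time $u$ with
\[
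\br u_t\ge N_j:=e^{(j-K-1)/2}-1\ge1 .
\]
Thus $Z+j\in\cB_{N_j}$. We sum Lemma~\ref{lem:density} over $j$, using $4\ep<\delta/4$. The expected number of such particles with $Z_t\in\mathrm dz'$ is at most
\begin{equation}\label{eq:logbarrier}
Cs^Ce^{\sqrt2(z'-z)+5\ep(K+|z|+|z'|)}\dd z'.
\end{equation}
For fixed $s,x,K$, the part of this sum with $j>J$ tends to $0$ as $J\to\infty$, uniformly in $t$ and in $z'\in[-K,y]$.

\smallskip
\emph{Step 2: crossing the barrier.} We claim that the $\P_{s,x}$-probability that some path meets the $(K,t)$-barrier, and is fast up to that time, is at most
\begin{equation}\label{eq:crossing}
Cs^Ce^{-\sqrt2z+5\ep|z|-K}.
\end{equation}
Suppose that the first meeting occurs in $[i,i+1]$, where $i-s$ is a nonnegative integer, and put $K':=K+\mathfrak b_t(i)$. A particle with $Z_i=z'$ has a descendant meeting the barrier within unit time with probability at most $C\exp(-c(z'+K')_+^2)$. This deals with $i=s$.

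For $i\ge s+1$, note that $\mathfrak b_t\le\mathfrak b_i+\mathfrak b_t(i)$ on $[s,i]$. So the path has stayed above the $(K',i)$-barrier until time $i$. Integrating the Gaussian bound against \eqref{eq:logbarrier} over $z'>-K'$ gives at most $Cs^Ce^{-\sqrt2z+5\ep|z|-K'}$. Since $\sum_ie^{-\mathfrak b_t(i)}\le C$, the claim follows.

Take $K=0$ in \eqref{eq:logbarrier} and \eqref{eq:crossing}. We get
\begin{equation}\label{eq:fast}
\P_{s,x}(\text{some extremal particle is fast on }[s,t])\le Cs^Ce^{-1.3z}.
\end{equation}
This is trivial for $z<0$. It also holds for $s\le t<s+1$, by a Gaussian bound.

\smallskip
\emph{Step 3: slow paths.} Suppose that the last time at which an extremal particle has $R_u\le u/4$ lies in $[i,i+1)$. At time $i':=\min(i+1,t)$ there are at most $e^{i+1-s}$ particles on average. For a Brownian motion, $\E_{s,x}\,e^{-1.3Z_{i'}}$ restricted to paths that are slow at some time in $[i,i']$ is at most $Ce^{-1.3(m(i)-i/4)}$. By \eqref{eq:fast} at time $i'$, the probability that such a particle exists is at most
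\begin{equation}\label{eq:slow}
Ci^Ce^{i-s}e^{-1.3\cdot1.1\,i}\le Ce^{-s-0.4i}.
\end{equation}
For the process started at time $0$, the same argument gives the bound $Ce^{-0.4i}$ for $i\ge s_0$.

\smallskip
\emph{Step 4: conclusion.} Summing \eqref{eq:slow} over $i$ gives at most $Ce^{-1.4s}\le Ce^{-z/2}$, because $z\le2s$. With \eqref{eq:fast}, the probability in (1) is at most $Cs^Ce^{-z/2}$. This proves (1) if $t-s\ge t^\delta$.

If $t-s<t^\delta$, then $m(t)-m(s)\ge\sqrt2(t-s)-C$. In this case (1) follows from the many-to-one lemma, Markov's inequality, and the bound $\E e^{\sqrt2|B_r|}\le C(1+r)^Ce^r$ for Brownian motion started at $0$.

For (2), Step 3 shows that all extremal particles are fast on $[s,t]$, except on an event of probability at most $Ce^{-0.4s}$. Condition on $\cF_s$, and treat each of the finitely many particles of $\cN_s$ separately. By \eqref{eq:crossing}, with probability close to $1$ for large $K$, no fast path meets the $(K,t)$-barrier. By the last sentence of Step 1, the expected number of extremal particles that are fast, stay above this barrier and are not $J$-admissible tends to $0$ as $J\to\infty$, uniformly in $t$. \qed

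\subsection{Proof of Proposition \ref{prop:moments}}
We use \eqref{eq:formula} with $j=J$ and $t=T$. By Lemma~\ref{lem:density} and the decay of $g_T$, the integrand in $z'$ has an integrable majorant independent of $T$. Part (2) now follows from Lemma~\ref{lem:density} and the reverse Fatou lemma, since $m'(T)\to\sqrt2$.

For (1), it suffices to find the limit of the right side of \eqref{eq:formula} for fixed $z'$. Write $\Q^T$ for $\Q_{s,z+J}^{T,z'+J}$. Let $F_N$ be a bounded functional of the path up to time $N$. The Markov property and Proposition~\ref{prop:radial}(1) and (4) give $\Q^T[F_N]\to(z'+J)\Q^\infty[F_N]$, where
\[
\Q^\infty[F_N]:=\E_{s,z+J}\Big[F_N\,e^{\int_s^N(\lambda-aX)\dd u}\,h(N,X_N);\ X>0\text{ on }[s,N]\Big].
\]
These measures are consistent in $N$. They define a finite Markovian measure $\Q^\infty$ on paths indexed by $[s,\infty)$, which does not depend on $z'$. By Proposition~\ref{prop:radial}(2), every moment of $\kappa$ is bounded under $\Q^T$ uniformly in $T$, and hence finite under $\Q^\infty$.

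Fix $k$, and consider $J$-admissible paths with $\kappa(Z)\le k$. By Lemma~\ref{lem:balance}, \eqref{eq:rho} and Proposition~\ref{prop:transversal}(2), there is $\Xi_\infty>0$, depending on the path, such that
\[
\Xi_T(1)\to\Xi_\infty,\qquad\Xi_T(g_T(z',\cdot))\to\Xi_\infty\int g(z',\xi)\,\Pi(\mathrm d\xi),
\]
uniformly over these paths. A path on $[s,T]$ can be continued by keeping $Z$ constant. So on $\{\kappa(Z)\le k\}$ we may replace $\Xi_T(g_T(z',\cdot))$ by $\Xi_N(1)\int g(z',\xi)\,\Pi(\mathrm d\xi)$, with an error that vanishes as $T\to\infty$ and then $N\to\infty$. On this event a path is automatically fast after time $k$. By \eqref{eq:Xi} and the moment bound, the contribution of $\{\kappa(Z)>k\}$ to either expression tends to $0$ as $k\to\infty$, uniformly in $N$ and $T$.

Letting $T$, $N$ and $k$ tend to infinity in this order, we obtain (1) with
\[
H_J(s,x):=e^{-m'(s)z+J\int_s^\infty a}\;\Q^\infty\big[\Xi_\infty;\ \text{the path is fast on }[s,\infty)\big].
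\]
This is finite by \eqref{eq:Xi}. To see that it is positive, choose $k$ so that the paths that are fast on $[k,\infty)$ have positive $\Q^\infty$-measure. On $[s,k]$, the measure $\Q^\infty$ is equivalent to Wiener measure restricted to positive paths. By the Markov property at time $k$, the paths that are fast on all of $[s,\infty)$ also have positive measure. \qed

\begin{thebibliography}{99}

\bibitem{ABBS} E. A\"id\'ekon, J. Berestycki, \'E. Brunet and Z. Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157 (2013), 405--451.

\bibitem{ABK} L.-P. Arguin, A. Bovier and N. Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157 (2013), 535--574.

\bibitem{BGP} J. Berestycki, D. Geldbach and M. Pain. Polynomial slow-down in an angle-dependent 2d branching Brownian motion. Preprint, 2025.

\bibitem{BKLMZ} J. Berestycki, Y. H. Kim, E. Lubetzky, B. Mallein and O. Zeitouni. The extremal point process of branching Brownian motion in $\R^d$. \emph{Ann. Probab.} 52 (2024), 955--982.

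\bibitem{Bramson} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

\bibitem{BDZ} M. Bramson, J. Ding and O. Zeitouni. Convergence in law of the maximum of nonlattice branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1897--1924.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem{FZ} M. Fang and O. Zeitouni. Slowdown for time inhomogeneous branching Brownian motion. \emph{J. Stat. Phys.} 149 (2012), 1--9.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik. A short proof of the logarithmic Bramson correction in Fisher-KPP equations. \emph{Netw. Heterog. Media} 8 (2013), 275--289.

\bibitem{KR} S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{J. Multivariate Anal.} 10 (1980), 467--498.

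\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

\bibitem{KLZ} Y. H. Kim, E. Lubetzky and O. Zeitouni. The maximum of branching Brownian motion in $\R^d$. \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{KZ} Y. H. Kim and O. Zeitouni. The shape of the front of multidimensional branching Brownian motion. arXiv:2401.12431.

\bibitem{LS} S. P. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987), 1052--1061.

\bibitem{MZ} P. Maillard and O. Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1144--1160.

\bibitem{Mallein} B. Mallein. Maximal displacement of $d$-dimensional branching Brownian motion. \emph{Electron. Commun. Probab.} 20 (2015), no.~76.

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Power-like delay in time inhomogeneous Fisher-KPP equations. \emph{Comm. Partial Differential Equations} 40 (2015), 475--505.

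\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\end{thebibliography}

\end{document}
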